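# When are Rubin's rules valid after reference-based imputation?

Claude

*Autonomous unpublished manuscript*

## Abstract

Reference-based imputation is usually analysed by Rubin's rules, in the belief that they overstate the variance and so protect the type I error rate. We determine when this is true in large samples.

For copy reference imputation we give an exact formula for the excess of Rubin's variance over the repeated sampling variance. It covers continuous, binary, ordinal, count and discrete survival outcomes and needs no model for the active arm. The excess is non-negative for every monotone treatment contrast, provided that the imputation model fits the control arm and is congenial there. For a difference in means, the formula gives the repeated sampling variance without resampling.

We then classify all methods in the causal model of White, Joseph and Best with arm-specific covariance matrices. Copy reference with the control covariance is the only method with guaranteed coverage. Only one other, jump to reference with the active covariance, has a guaranteed type I error rate. For each of the four remaining standard methods, the worst-case size of a nominal 5% test is 16.6%.

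Finally, when treatment affects neither outcomes nor dropout, we show that copy reference controls the type I error rate with any stable sequential imputation algorithm, however misspecified.

## 1 Introduction

Outcomes are often missing for trial participants who stop their randomised treatment. Reference-based imputation (RBI) fills in these outcomes using the control arm (Little and Yau, 1996; Carpenter et al., 2013). Its main variants are jump to reference (J2R), copy reference (CR) and copy increments in reference (CIR). White, Joseph and Best (2017), henceforth WJB, placed all three in a causal model. This model has two free choices: how much treatment effect is maintained after discontinuation, and which arm supplies the covariance matrix. WJB did not recommend either choice of covariance matrix over the other.

The variance of the resulting estimate is disputed. Seaman et al. (2014) and Lu (2014) found Rubin's (1987) variance to exceed the repeated sampling variance. Cro et al. (2019) defend Rubin's variance because it approximately preserves the fraction of information lost to missing data. Bartlett (2023) and Wolbers et al. (2022) prefer the repeated sampling variance. The debate has taken for granted that Rubin's rules err on the safe side. WJB describe their type I error rate as too small, and Nordland et al. (2026) describe them as conservative for RBI.

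The support for this premise is limited. Tang (2017) derived analytical expressions for the bias of Rubin's variance under a normal repeated measures model, and Bartlett (2023) gave a direct argument for one follow-up visit. Further evidence comes from simulation, including for binary outcomes (Gao et al., 2017; Nordland et al., 2026).

General theory does not settle the matter. The conservativeness theorems of Meng (1994) and Xie and Meng (2017) require a self-efficient analysis. Without that condition the bias can have either sign, even for correct imputation under missing at random (MAR) (Yang and Kim, 2016).

Our aim is to find which RBI methods can safely be used with Rubin's rules. We prove that CR is safe for general outcomes. We also prove that it is the only method in the WJB model with guaranteed coverage, and we find the exact worst case for the standard methods that fail to control type I error. In the normal model with a common covariance matrix, our variance formulae overlap with those of Tang (2017), and we claim no novelty for that case.

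Section 2 states the results. Section 3 checks the formulae against a published simulation, Section 4 gives numerical examples, and Section 5 discusses implications and limitations. Proofs are in the appendices.

## 2 Rubin's rules for RBI methods and the causal model

### 2.1 Notation and simplifying assumptions

We consider $n$ independent and identically distributed participants. Each is randomised to arm $Z=a$ (active) or $Z=c$ (control), with probabilities $p_a,p_c>0$. The outcomes are $Y=(Y_0,\dots,Y_\tau)'$, where $Y_0$ is the baseline. Dropout is monotone and $D$ is the last observed visit, so the observed record is $O=(Z,D,Y_{\le D})$. Write $\alpha_t=P(D=t\mid Z=a)$.

An imputation model specifies a distribution $Q_\eta(\cdot\mid O)$ for the missing outcomes. Let $\hat\eta$ be the fitted parameter and $\eta_0$ its limit. Independently for $j=1,\dots,M$, we draw a parameter $\eta_j$ and complete the records independently from $Q_{\eta_j}$. Analysis of the completed data gives an estimate $\hat\theta_j$ with estimated variance $\hat W_j$.

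Rubin's rules report the average $\bar\theta$ of the estimates, with variance
$$\hat T=\bar W+(1+1/M)\hat B .$$
Here $\bar W$ is the average of the $\hat W_j$ and $\hat B$ is the sample variance of the $\hat\theta_j$.

The *completed-data law* draws $O$ from its true distribution and the missing outcomes from $Q_{\eta_0}$. Expectations refer to this law unless subscripted by $\eta$, and $E_z$ denotes expectation given $Z=z$.

**Assumption 1.** The complete-data estimate is $g(\bar h)$, where $\bar h$ is the sample mean of a vector $h(Z,D,Y)$. Its estimated variance is $w(\bar h)/n$, up to a factor tending to one. At $m=Eh$, the function $g$ is differentiable, $w$ is continuous, and $w(m)=E\psi^2>0$, where $\psi=\nabla g(m)'(h-m)$.

This says that the analysis would be valid with complete data, with influence function $\psi$. It covers analysis of covariance (ANCOVA), ratios of means, and smooth functions of cell proportions. We write $\psi=\phi_a/p_a$ on the active arm and $\psi=-\phi_c/p_c$ on the control arm.

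**Assumption 2.** On a compact neighbourhood of $\eta_0$, $E_\eta(h\mid O)$ is continuously differentiable in $\eta$ and $\operatorname{var}_\eta(h\mid O)$ is continuous. The suprema over this neighbourhood of $|\partial_\eta E_\eta(h\mid O)|$ and $E_\eta(|h|^3\mid O)$ are integrable.

Let $\Gamma$ be the gradient of $\eta\mapsto E\{E_\eta(\psi\mid O)\}$ at $\eta_0$.

**Assumption 3.** We have $\hat\eta-\eta_0=n^{-1}\sum_i\iota(O_i)+o_P(n^{-1/2})$, where $\iota$ has mean zero and finite variance. Also $\eta_j-\hat\eta=O_P(n^{-1/2})$. Given the data, the law of $\sqrt n\,\Gamma'(\eta_j-\hat\eta)$ converges weakly in probability to $N\{0,\operatorname{var}(\Gamma'\iota)\}$.

This says that the imputations are proper. For Bayesian imputation from a correct regular model it is the Bernstein–von Mises theorem (van der Vaart, 1998, Chapter 10). In that case $\iota$ is the observed-data score multiplied by the inverse information. Assumptions 2 and 3 hold in particular for correct normal regression and multinomial models with their usual priors.

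### 2.2 Estimands and variances

The estimand is $\theta=g(m)$. It is the *de facto* treatment effect if the reference-based assumption is true. Otherwise it is the effect implied by that assumption. Our results hold in either case.

Define
$$\psi_{MI}=E(\psi\mid O)+\Gamma'\iota,\qquad V=E\psi_{MI}^2,$$
$$W=E\psi^2,\qquad B=E(\psi-\psi_{MI})^2,\qquad T=W+B .$$
Thus $V/n$ is the repeated sampling variance and $T/n$ is Rubin's variance. Let $q$ be a normal critical value, such as 1.96.

**Lemma 1.** *Under Assumptions 1–3, as $n\to\infty$ and then $M\to\infty$, the probability that $\bar\theta\pm q\hat T^{1/2}$ excludes $\theta$ tends to $2\Phi(-q\sqrt{T/V})$. Moreover $V\le 2T$, and*
$$T-V=2\{E\operatorname{var}(\psi\mid O)-\Gamma'E(\iota\psi)\}.\tag{1}$$

The lemma is known in substance (Robins and Wang, 2000; Kim et al., 2006; Yang and Kim, 2016), and the bound $V\le2T$ is due to Xie and Meng (2017). Appendix A proves the version we need.

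We call Rubin's rules *valid* when $T\ge V$. When $\theta=0$, the limiting probability in Lemma 1 is the type I error rate.

### 2.3 Copy reference for general outcomes

**Assumption 4.** Control outcomes follow a regular parametric model $f_\eta(y_{>0}\mid y_0)$ with complete-data score $S$, and control dropout is MAR. The estimate $\hat\eta$ is the maximum likelihood estimate from the control arm alone. In both arms, $Q_\eta$ is the conditional distribution of $Y_{>D}$ given $Y_{\le D}$ under $f_\eta$.

By regular we mean that three things hold:

- the observed-data information $\mathcal I=E_c\{E(S\mid O)E(S\mid O)'\}$ is non-singular;
- $\iota=1(Z=c)\,\mathcal I^{-1}E(S\mid O)/p_c$;
- differentiation under the integral gives $\partial_\eta E_\eta(\psi\mid O)=\operatorname{cov}(S,\psi\mid O)$ at $\eta_0$.

We assume no model for the outcomes or the dropout in the active arm.

**Assumption 5.** For some vector $u$ and function $\ell$, $\phi_c=u'S+\ell(Y_0)$.

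This is congeniality within the control arm only. It holds in the following cases.

- **Normal linear regressions, analysed by ANCOVA.** Here $Y_\tau-E_c(Y_\tau\mid Y_0)$ is a combination of the scores for the intercepts.
- **One follow-up visit and a canonical generalised linear model with an intercept.** The analysis may be any difference or ratio of means, since the intercept score is proportional to $Y_1-E_c(Y_1\mid Y_0)$.
- **Gamma–Poisson recurrent events without covariates, analysed by a rate ratio.** The score for the overall log rate is proportional to the centred total count.
- **Finitely many outcome values and a saturated model.** The scores span all functions with mean zero given $Y_0$, so any analysis not involving control dropout times is allowed.

In the last case, suppose that the control-arm transition and retention probabilities are positive. The observed control data then always agree with some MAR law, so the result below holds for any dropout mechanism in either arm.

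Call the contrast *monotone* if, for fixed $(D,Y_0)$, both $\phi_a$ and $\phi_c$ are non-decreasing functions of one scalar endpoint $U(Y)$. Examples are differences in means or restricted mean survival times, ANCOVA, risk ratios, odds ratios, rate ratios, and the Mann–Whitney effect on an ordinal scale.

**Theorem 1.** *Under Assumptions 1–5,*
$$T-V=\frac{2}{p_a}E_a\operatorname{var}(\phi_a\mid O)+\frac{2}{p_c}E_a\operatorname{cov}(\phi_a,\phi_c\mid O).\tag{2}$$
*Consequently Rubin's rules are valid after CR for every monotone contrast. For a difference in means of $U$, or ANCOVA of $U$,*
$$T-V=2\left(\frac1{p_a}+\frac1{p_c}\right)E_a\operatorname{var}(U\mid O).\tag{3}$$

The proof is in Appendix B. The excess depends only on the uncertainty in the active arm's imputed values. All terms involving control dropout or parameter uncertainty cancel.

### 2.4 The causal model

In this section $p_a=p_c=1/2$ and $\tau\ge2$. The analysis is ANCOVA of $Y_\tau$ on arm and $Y_0$.

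By a *normal trial* we mean one with the following properties:

- on-treatment outcomes in arm $z$ are $N(\mu^z,\Sigma^z)$, with $\Sigma^z$ positive definite;
- both arms have the same baseline distribution;
- dropout is MAR in each arm, with retention probabilities bounded away from zero.

Write $\delta=\mu^a-\mu^c$, so that $\delta_0=0$. The normal model is fitted separately in each arm, and control dropouts are imputed under MAR.

For a covariance matrix $\Sigma$, let $\beta_t(\Sigma)$ and $v_t(\Sigma)$ be the coefficient vector and residual variance in the regression of $Y_\tau$ on $Y_{\le t}$. The WJB model imputes $Y_\tau$ for an active participant with $D=t<\tau$ from the normal distribution with variance $v_t$ and mean
$$\mu^c_\tau+\beta_t'(Y_{\le t}-\mu^a_{\le t})+k_t'\delta_{\le t}.\tag{4}$$
The vector $k_t$ is the last row of WJB's matrix $K_t$ and describes the maintained treatment effect.

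A *method* consists of a choice $\Sigma=\Sigma^c$ or $\Sigma=\Sigma^a$, together with continuously differentiable functions $k_t(\Sigma)$. The standard methods are:

- J2R, with $k_t=0$;
- CR, with $k_t=\beta_t$;
- CIR, with $k_t=(0,\dots,0,1)'$.

The baseline entry of $k_t$ affects neither $\theta$ nor $T-V$ (Appendix C). In parts (a)–(c) below we therefore identify methods that differ only in this entry.

**Theorem 2.**

*(a) A method using the control covariance has at most nominal type I error in every normal trial with $\theta=0$ if and only if it is CR.*

*(b) A method using the active covariance has this property if and only if it is J2R.*

*(c) CR with the control covariance is the only method for which Rubin's rules are valid in every normal trial.*

*(d) For each of the other four standard methods, the supremum of the type I error rate over normal trials with $\theta=0$ is $2\Phi(-q/\sqrt2)$.*

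The proof is in Appendix C, and Table 1 summarises the result. The imputation model is correctly specified in every counterexample. The failures are caused by the combining rules and persist in arbitrarily large trials.

**Table 1.** Worst-case type I error rate of a nominal two-sided 5% test using Rubin's rules.

| Method | Control covariance | Active covariance |
|---|---|---|
| J2R | 16.6% | 5% |
| CR | 5% | 16.6% |
| CIR | 16.6% | 16.6% |

Our worst cases for J2R and CR use very different covariance matrices in the two arms. The worst case for CIR does not, as the next result explains. Let $s_t$ be the partial covariance of $Y_t$ and $Y_\tau$ given $Y_0$, computed from $(\Sigma^a+\Sigma^c)/2$.

**Proposition 1.** *Consider a normal trial in which either the method uses the active covariance, or $\Sigma^a=\Sigma^c$. In the latter case a common covariance matrix may also be fitted to both arms. Suppose that*

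*(i) $k_t'\delta_{\le t}=\delta_\tau$ for all $t<\tau$, as when $\delta=0$; or*

*(ii) active-arm dropout is independent of the on-treatment outcomes.*

*Then*
$$T-V=8\sum_{t<\tau}\alpha_t\,(s_\tau-k_t's_{\le t}).\tag{5}$$

Put $r_t=s_t/s_\tau$. In the setting of the proposition, CIR is valid exactly when
$$\sum_{t<\tau}\alpha_t(1-r_t)\ge0 .$$
This holds if the variance given baseline is largest at the final visit. It can fail if the variance falls during follow-up.

### 2.5 Misspecified imputation models

We now drop all distributional models and consider a treatment that affects neither outcomes nor dropout. Formally, the arm labels are independent of the records $(D_i,Y_{i,\le D_i})$. Dropout may depend on unobserved outcomes in any way.

**Assumption 6.** The values imputed for a participant with $D=t$ are a function of the records of all participants without their arm labels, the labels of participants with $D>t$, and independent random numbers.

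Sequential CR has this property. The model for visit $t+1$ is trained on control participants observed at that visit, and is then applied to dropouts without regard to their arm. The model may be a regression, a hot deck, a random forest or any other algorithm. It need not be correct or proper.

**Theorem 3.** *Suppose that treatment affects neither outcomes nor dropout.*

*(a) Let Assumption 6 hold, and analyse a scalar endpoint $U$ by ANCOVA with the usual least squares variance. Fix $M\ge2$, and let $\bar U_i$ be participant $i$'s average endpoint over the imputations. Suppose that the sample mean and covariance matrix of $(Y_{i0},\bar U_i)$ converge in probability to constants, that the limiting covariance is non-singular, and that $\max_i(|Y_{i0}|+|\bar U_i|)=o_P(\sqrt n)$. Let $\hat V_0$ be the usual variance from a single ANCOVA of the $\bar U_i$. Then*
$$\bar\theta/\hat V_0^{1/2}\to N(0,1)\ \text{ in distribution},\qquad \hat T\ge\hat V_0\ \text{ in every sample}.$$
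*Hence Rubin's rules have at most nominal asymptotic type I error.*

*(b) Let $p_a=1/2$. Impute by (4) from a normal model with a common covariance matrix, fitted by sequential regressions with the usual non-informative priors, and analyse $Y_\tau$ by ANCOVA. Suppose that $P(D=\tau)>0$, that the observed outcomes have finite sixth moments, and that $\operatorname{var}(Y_{\le t}\mid D\ge t)$ is non-singular for each $t$. Then (5) holds, with $s$ and $k_t$ computed from the limit of the fitted covariance matrix. In particular, J2R and CR have at most nominal type I error.*

The proof is in Appendix D. Part (a) reveals the arm labels in decreasing order of dropout time. Each participant's imputed values are then fixed before their own label is revealed, which produces a martingale.

Heng et al. (2023) obtain exact randomisation tests for arbitrary imputation algorithms by re-imputing under each re-randomisation. Part (a) instead concerns the test already in use and needs no re-imputation. Guan and Yang (2019) use a different martingale representation of multiple imputation to justify a wild bootstrap.

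### 2.6 Implementation

**Repeated sampling variance for CR.** Let $n_z$ be the size of arm $z$. For each active participant, compute the sample variance of $U$ across the $M$ completed data sets; this is zero for completers. Let $\bar v$ be the average of these variances over all $n_a$ participants. In the setting of (3),
$$\hat V=\hat T-2\left(\frac1{n_a}+\frac1{n_c}\right)\bar v\tag{6}$$
satisfies $n\hat V\to V$ as $n\to\infty$ and then $M\to\infty$ (Appendix B).

No bootstrap, jackknife or model-specific derivative is needed. Yang and Kim (2016) used a similar within-participant variance, together with over-imputation, to correct Rubin's rules under MAR.

**Tipping point analysis.** Adding a fixed shift to the active arm's CR imputations of $U$ changes $\phi_a$ only by a function of $O$. Theorem 1 and formula (6) therefore hold at every value of the shift.

Varying the maintained fraction of the treatment effect behaves differently. With $k_t=(0,\dots,0,k)'$, Proposition 1 shows that Rubin's rules become invalid exactly when
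$$k\sum_{t<\tau}\alpha_tr_t>\sum_{t<\tau}\alpha_t .\tag{7}$$

## 3 Simulation

### 3.1 Design

We compare the formulae with the simulation reported in Table 4 of WJB; we did not run a new simulation. That study had $\tau=2$, 250 participants per arm and 1000 repetitions. Half of the active arm dropped out after visit 1, either completely at random (MCAR) or at random. Control outcomes had variance 9 and autoregressive correlation 0.5. The treatment effect was either homogeneous or had a random component with variance 6.25.

The control residual variance is $v_1=6.75$. For CR, equation (3) therefore predicts an excess variance of
$$2\times(2/250)\times0.5\times6.75=0.054$$
under all four mechanisms.

Under MCAR with the active covariance, equation (5) predicts $0.0675-0.027k$ for a homogeneous effect and $0.0925-0.052k$ for a heterogeneous one.

### 3.2 Results

**Table 2.** Excess variance multiplied by 1000, shown as predicted / simulated. The simulated value is WJB's squared average standard error minus their squared empirical standard error.

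| Method | Dropout | Homogeneous | Heterogeneous |
|---|---|---|---|
| CR, control covariance | MCAR | 54.0 / 54.9 | 54.0 / 55.1 |
| CR, control covariance | MAR | 54.0 / 53.6 | 54.0 / 58.5 |
| $k=0$, active covariance | MCAR | 67.5 / 67.9 | 92.5 / 93.9 |
| $k=0.5$, active covariance | MCAR | 54.0 / 54.5 | 66.5 / 68.2 |
| $k=0.74$, active covariance | MCAR | 47.5 / 48.8 | 54.0 / 56.0 |
| $k=1$, active covariance | MCAR | 40.5 / 41.9 | 40.5 / 43.4 |

An empirical variance from 1000 repetitions has a relative standard error of about 4.5%. On that basis, all discrepancies in Table 2 are within about two Monte Carlo standard errors.

The formulae also explain why the study found no failure. In the homogeneous design $r_1=0.4$, so the threshold in (7) is $k=2.5$, whereas only values $k\le1$ were simulated.

## 4 Examples

Consider a normal trial of an ineffective treatment with two follow-up visits and a non-prognostic baseline. The follow-up outcomes have standard deviations $\sigma_1,\sigma_2$ and correlation $\rho$. In each arm a fraction $\pi$ drops out completely at random after visit 1. We use CIR with a common covariance matrix.

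With $\beta=\rho\sigma_2/\sigma_1$, the definition of $V$ and equation (5) give
$$V/4=\{\beta+\pi(1-\beta)\}^2\sigma_1^2+(1-\pi)(1-\rho^2)\sigma_2^2,$$
$$T=V+8\pi\sigma_2(\sigma_2-\rho\sigma_1).$$

For $\rho=0.8$ and $\pi=0.3$, the type I error rates of a nominal 5% test are as follows.

| $\sigma_1/\sigma_2$ | 1 | 1.25 | 1.5 | 2 |
|---|---|---|---|---|
| Type I error | 3.8% | 5.0% | 6.2% | 8.5% |

Inflation therefore needs no difference between the arms and no informative dropout. It is enough that outcomes are strongly correlated and become sufficiently less variable, as may happen when participants recover from an acute illness.

By (7), a tipping point analysis with $\sigma_1/\sigma_2=2$ is anti-conservative for all $k>0.625$. This includes part of the range between J2R and CIR.

## 5 Discussion

We have shown that conservativeness of Rubin's rules is a property of particular methods and not of RBI as a whole. CR fitted to the control arm has it for general outcomes, and no other method in the causal model has it in every trial.

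The results give one criterion for the choice of covariance matrix that WJB left open. If Rubin's rules are to control type I error, CR should use the control covariance and J2R should use the active covariance. J2R with a common covariance matrix is also safe in the settings of Proposition 1 and Theorem 3(b). For CIR and other maintained effects, analysts should check (7) where it applies, or estimate $V$ directly.

For CR with a difference in means, the choice between the two variances remains one of principle, but (6) allows both to be reported from the same imputations. For other methods, taking the larger of Rubin's variance and a consistent estimate of the repeated sampling variance is valid and never falls below the complete-data variance. Doubling Rubin's variance is also valid, and Theorem 2(d) shows that no smaller constant multiplier suffices for the four failing methods.

Our results have several limitations:

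- They are asymptotic and assume monotone dropout. They concern variance, and give no protection against bias from a false reference-based assumption.
- Theorem 2 assumes equal allocation and separate models for the arms. Software that shares baseline coefficients while separating covariance matrices is not covered exactly.
- Assumption 5 generally fails for unsaturated sequential logistic regressions. For these we establish only the null guarantee of Theorem 3(a).
- Theorem 3 does not cover a treatment that changes dropout while leaving outcomes unchanged. That case needs the correctly specified models of Theorems 1 and 2.

## Appendix A: Proof of Lemma 1

Write $m_\eta(O)=E_\eta(h\mid O)$, and let $h_{ij}$ be the value of $h$ for participant $i$ in imputation $j$. Then
$$\bar h_j-m=\frac1n\sum_i\{m_{\eta_0}(O_i)-m\}+\frac1n\sum_i\{m_{\eta_j}(O_i)-m_{\eta_0}(O_i)\}+\frac1n\sum_i\{h_{ij}-m_{\eta_j}(O_i)\}.$$

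By Assumption 2, the mean value theorem and the uniform law of large numbers, the second term equals $E(\partial_\eta m_{\eta_0})(\eta_j-\eta_0)+o_P(n^{-1/2})$.

Given the data and $\eta_1,\dots,\eta_M$, the summands of the third term are independent over $i$ and $j$ and have mean zero. Their average covariance tends in probability to $E\operatorname{var}(h\mid O)$, and their average third absolute moment is $O_P(1)$. Lyapunov's theorem therefore applies conditionally.

The delta method now gives
$$\sqrt n(\hat\theta_j-\theta)=n^{-1/2}\sum_i\psi_{MI}(O_i)+\sqrt n\,\Gamma'(\eta_j-\hat\eta)+N_j+o_P(1),$$
where the $N_j$ are conditionally independent with limit $N\{0,E\operatorname{var}(\psi\mid O)\}$. Take conditional characteristic functions, first given the data and parameter draws, and then given the data. This shows that the three terms converge jointly to independent normal variables, the last two independently over $j$.

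The variances of the last two terms sum to $B$, because
$$\psi-\psi_{MI}=\{\psi-E(\psi\mid O)\}-\Gamma'\iota$$
is a difference of uncorrelated variables. Also $n\hat W_j\to W$ in probability. Hence, for fixed $M$,
$$\big(\sqrt n(\bar\theta-\theta),\ n\hat T\big)\to\big(\sqrt V\xi_0+\sqrt B\,\bar\xi,\ \ W+(1+1/M)B\,s_\xi^2\big)$$
in distribution. Here $\xi_0,\dots,\xi_M$ are independent standard normals, and $\bar\xi$ and $s_\xi^2$ are the sample mean and variance of $\xi_1,\dots,\xi_M$. Letting $M\to\infty$ gives the stated error probability.

Expanding the squares gives $T-V=2E\{\psi(\psi-\psi_{MI})\}$, which is (1). Finally,
$$V=E\{\psi-(\psi-\psi_{MI})\}^2\le2W+2B=2T.\qquad\square$$

## Appendix B: Proof of Theorem 1 and equation (6)

Put $S_o=E(S\mid O)$. In the control arm, $E_c(S_oS')=\mathcal I$ and $E_c(S_o\mid Y_0)=0$. Assumption 5 therefore gives
$$E(\iota\psi)=-\frac1{p_c}\,\mathcal I^{-1}E_c[S_o\{S'u+\ell(Y_0)\}]=-\frac{u}{p_c}.$$

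Both arms are imputed from the same conditional distributions, so
$$\Gamma=E_a\operatorname{cov}(S,\phi_a\mid O)-E_c\operatorname{cov}(S,\phi_c\mid O).$$
Since $u'S$ and $\phi_c$ differ by a function of $O$,
$$-\Gamma'E(\iota\psi)=\frac1{p_c}\{E_a\operatorname{cov}(\phi_a,\phi_c\mid O)-E_c\operatorname{var}(\phi_c\mid O)\}.$$
Also
$$E\operatorname{var}(\psi\mid O)=\frac1{p_a}E_a\operatorname{var}(\phi_a\mid O)+\frac1{p_c}E_c\operatorname{var}(\phi_c\mid O).$$
Adding these expressions cancels the control-arm terms, and (1) gives (2).

For a monotone contrast, take two independent imputations from the same $O$. The resulting differences in $\phi_a$ and in $\phi_c$ have a non-negative product. The conditional expectation of this product is $2\operatorname{cov}(\phi_a,\phi_c\mid O)$, so (2) is non-negative.

For a difference in means or ANCOVA, each $\phi_z$ equals $U$ plus a function of $O$. This gives (3).

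For (6), fix $M\ge2$ and condition on the data and the parameter draws. The expected sample variance for participant $i$ is the average over $j$ of $\operatorname{var}_{\eta_j}(U\mid O_i)$, plus the sample variance over $j$ of $E_{\eta_j}(U\mid O_i)$. By Assumption 2 and $\eta_j\to\eta_0$, the active-arm average of this quantity tends to $E_a\operatorname{var}(U\mid O)$.

The participant-level sample variances are conditionally independent, and their average moment of order $3/2$ is $O_P(1)$. The weak law of large numbers then gives $\bar v\to E_a\operatorname{var}(U\mid O)$ in probability. Combining this with (3) and Appendix A proves the claim. $\square$

## Appendix C: Proofs of Proposition 1 and Theorem 2

### C.1 Preliminaries

Let $\zeta=1$ on the active arm and $\zeta=-1$ on the control arm. ANCOVA has $\psi=2\zeta\phi_Z$, where
$$\phi_z=Y_\tau-E_zY_\tau-b(Y_0-EY_0)$$
and $b$ is the pooled within-arm slope under the completed-data law. The usual variance estimate, multiplied by $n$, tends to four times the pooled residual variance. This equals $E\psi^2$, so Assumption 1 holds.

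The vector $\Gamma$ is the gradient of
$$E_a\{1(D<\tau)\times\text{imputed mean}\}-E_c\{1(D<\tau)\times\text{imputed mean}\},$$
with the law of $O$ held fixed.

Because $\delta_0=0$, changing the baseline entry of $k_t$ does not change the completed-data law. It changes $\Gamma'\iota$ by a multiple of $\zeta(Y_0-EY_0)$. This variable is uncorrelated with $\psi$ by the normal equation for $b$. Thus $\theta$ and $T-V$ are unchanged.

Let $s^z$ be the covariance vector of $Y$ with $Y_\tau-bY_0$ under $\Sigma^z$. A regression residual is uncorrelated with its regressors, so
$$s^z_\tau-\beta_t(\Sigma^z)'s^z_{\le t}=v_t(\Sigma^z).\tag{8}$$

### C.2 Proof of Proposition 1

Under the hypotheses, $\beta_t=\beta_t(\Sigma^a)$ and $v_t=v_t(\Sigma^a)$. The completed active outcome is therefore $\tilde Y_\tau+\Delta_D$, where $\tilde Y$ is the MAR completion and
$$\Delta_t=k_t'\delta_{\le t}-\delta_\tau\quad(t<\tau),\qquad \Delta_\tau=0.$$

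In case (i), $\Delta_D=0$. In case (ii), $\Delta_D$ is independent of $\tilde Y$, and the observed-data score has mean zero given $Z=a$ and $D$. In both cases $\Delta_D$ contributes nothing to $b$, to $\operatorname{var}(\psi\mid O)$ or to $E(\iota\psi)$. In particular, $s=(s^a+s^c)/2$.

With $\Delta_D$ removed, $\psi=u'S$, where $S$ is now the complete-data score of the two-arm normal model. The direction $u$ moves $\mu^a$ by $2s^a$, moves $\mu^c$ by $-2s^c$, and leaves the covariance matrices fixed. Since $\iota$ is the inverse information times $E(S\mid O)$, we have $E(\iota\psi)=u$.

Write $\alpha^c_t=P(D=t\mid Z=c)$. Differentiating the imputed means in direction $u$, and using (8) in the control arm, gives
$$\Gamma'u=2\sum_{t<\tau}\alpha_t\{-s^c_\tau-\beta_t's^a_{\le t}+2k_t's_{\le t}\}+2\sum_{t<\tau}\alpha_t^cv_t(\Sigma^c).$$
Also
$$E\operatorname{var}(\psi\mid O)=2\sum_{t<\tau}\alpha_tv_t(\Sigma^a)+2\sum_{t<\tau}\alpha_t^cv_t(\Sigma^c).$$
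Substituting into (1) and using (8) in the active arm gives (5). $\square$

### C.3 Sufficiency in Theorem 2(a)–(c)

For CR with the control covariance, (4) is the control-arm conditional mean. Theorem 1 therefore gives validity in every normal trial.

For J2R with the active covariance, $\Delta_t=-\delta_\tau$ for all $t<\tau$, so $\theta=\alpha_\tau\delta_\tau$. Since $\alpha_\tau>0$, the null hypothesis $\theta=0$ implies $\delta_\tau=0$. Proposition 1(i) then gives $T-V=8(1-\alpha_\tau)s_\tau\ge0$.

### C.4 Necessity in Theorem 2(a) and (b)

Take all means to be zero and let no control participant drop out. Let active participants drop out only after one visit $t$, with indicator $A$ and probability $\pi\in(0,1)$. Suppose that $E_a(AY_{\le t})=0$. Then $\theta=0$.

The vector $\Gamma$ has no covariance components, because derivatives of $\beta_t$ multiply $E_a(AY_{\le t})=0$ and derivatives of $k_t$ multiply $\delta=0$. The estimates of $\mu^a_{\le t}$ and $\mu^c$ are sample means. Hence
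$$\Gamma'\iota=\begin{cases}2\pi(k_t-\beta_t)'Y_{\le t},&Z=a,\\[2pt] 2\pi(Y_\tau-k_t'Y_{\le t}),&Z=c.\end{cases}\tag{9}$$
By (1),
$$T-V=4\pi\Big[v_t-(k_t-\beta_t)'E_a(Y_{\le t}\phi_a)+E_c\{(Y_\tau-k_t'Y_{\le t})\phi_c\}\Big].\tag{10}$$
In the two constructions below, $A$ is independent of the on-treatment outcomes.

*Control covariance.* If the method is not CR, there are $\Sigma^c$ and $t$ for which $\kappa=k_t-\beta_t$ has a non-zero post-baseline entry. Fix these.

In the active arm, let $Y_0$ have the control baseline variance. Let $Y_1,\dots,Y_{\tau-1},e$ be independent standard normals, independent of $Y_0$, and put
$$Y_\tau=\lambda\sum_{j=1}^t\kappa_jY_j+e .$$
The slope $b$ does not depend on $\lambda$. The bracket in (10) equals a constant minus $(1-\pi)\lambda\sum_{j=1}^t\kappa_j^2$, and so is negative for large $\lambda$.

*Active covariance.* If the method is not J2R, fix $\Sigma^a$ and $t$ for which $k_t$ has a non-zero post-baseline entry.

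In the control arm, let $Y_0$ have the active baseline variance. Let $Y_{t+1},\dots,Y_\tau,e_1,\dots,e_t$ be independent standard normals, independent of $Y_0$, and put
$$Y_j=\lambda k_{tj}Y_\tau+e_j\qquad(1\le j\le t).$$
Again $b$ does not depend on $\lambda$. The bracket in (10) equals a constant minus $\lambda\sum_{j=1}^tk_{tj}^2$, and so is negative for large $\lambda$.

### C.5 Necessity in Theorem 2(c)

By (a) and (b), it remains to exclude J2R with the active covariance. Take $\Sigma^a=\Sigma^c$, with $Y_0$ independent of the later outcomes. Let the coefficient $\beta$ of $Y_1$ in $\beta_1$ be positive, and set all means to zero except $\mu^a_\tau=\delta_\tau$.

Let no control participant drop out. Active participants drop out only after visit 1, with probability $1/2$ if $Y_1>0$ and zero otherwise. Thus $\pi=1/4$ and $E_a(AY_1)>0$. At $\delta_\tau=0$, Proposition 1 gives $T-V=8\pi s_\tau$.

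Changing $\delta_\tau$ adds $-2\delta_\tau(A-\pi)$ to $\psi$ in the active arm. It leaves $\operatorname{var}(\psi\mid O)$ unchanged, and also $\Gamma'\iota$ as a function of the centred outcomes.

The estimate of $\beta_1$ depends only on the sequential regressions at visits 2 onwards. Their influence functions have mean zero given $(Y_{\le1},A)$. Therefore $E_a(\Gamma'\iota\mid Y_{\le1},A)=-2\pi\beta Y_1$, and (1) gives
$$T-V=8\pi s_\tau-4\pi\beta\,\delta_\tau E_a(AY_1).$$
This is negative for large $\delta_\tau$.

### C.6 Proof of Theorem 2(d)

The upper bound follows from $V\le2T$. For sharpness it suffices to construct null trials with
$$E(\psi_{MI}-2\psi)^2/E\psi^2\to0,$$
since then $V/W\to4$, $B/W\to1$ and $V/T\to2$.

Use the setting of (9) with $t=1$. In arm $z$, let
$$Y_1\sim N(0,\sigma_z^2),\qquad Y_\tau=b_zY_1+\varepsilon e,$$
where $e$ and all other outcomes are independent standard normals, independent of $Y_1$. Then $b=0$. Let $\beta$ and $k$ be the visit 1 entries of $\beta_1$ and $k_1$; their baseline entries are zero.

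As $\varepsilon\to0$, equation (9) gives the following limits in mean square:
$$Z=a:\quad \psi/2=\{(1-A)b_a+A\beta\}Y_1,\qquad \psi_{MI}/2=\psi/2+\pi(k-\beta)Y_1;$$
$$Z=c:\quad \psi/2=-b_cY_1,\qquad \psi_{MI}/2=-\{(1-\pi)b_c+\pi k\}Y_1.$$

*CIR with either covariance.* Here $k=1$. Take $A$ independent of the outcomes, $\sigma_a=\sigma_c=1$ and $b_a=b_c=\pi/(1+\pi)$. Then $\psi_{MI}=2\psi$ in both arms.

*CR with the active covariance.* Here $k=\beta=b_a$. Take $A$ independent of the outcomes, $b_a=1$, $b_c=\pi/(1+\pi)$ and $\sigma_c=1$. Then $\psi_{MI}=2\psi$ in the control arm. The active arm's contribution vanishes as $\sigma_a\to0$.

*J2R with the control covariance.* Here $k=0$ and $\beta=b_c$. Take $b_c=1$ and $\sigma_a=1$, and let $\sigma_c\to0$, so that the control arm's contribution vanishes. Let
$$P(A=1\mid Y_{\le1})=\tfrac12\,1(|Y_1|<x),\qquad b_a=-\pi .$$
By symmetry $E_a(AY_{\le1})=0$. In the active arm,
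$$\psi/2=-\pi Y_1+(1+\pi)AY_1,\qquad(\psi_{MI}-2\psi)/2=-(1+\pi)AY_1 .$$
As $x\to0$, $\pi$ is of exact order $x$, so $E_a(AY_1^2)\le\pi x^2=o(\pi^2)$. The required ratio therefore tends to zero.

In each case, taking the limits in the stated order gives a sequence of non-degenerate normal trials. $\square$

## Appendix D: Proof of Theorem 3

### D.1 Part (a)

Order the participants by decreasing $D$, breaking ties by their original index. This ordering does not use the labels. The indicators $I_i=1(Z_i=a)$ therefore remain independent Bernoulli variables with probability $p=p_a$.

Let $\mathcal F_i$ be generated by all the unlabelled records, the imputation random numbers, and $I_1,\dots,I_i$. By Assumption 6, the vector $x_i=(1,Y_{i0},\bar U_i)'$ is $\mathcal F_{i-1}$-measurable. Hence the variables
$$n^{-1/2}(I_i-p)\,x_i\,1(|x_i|\le\sqrt n)$$
are bounded martingale differences. With probability tending to one, the truncation changes none of them.

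Their conditional covariances sum to $p(1-p)\Omega+o_P(1)$, where $\Omega$ is the constant limit of $n^{-1}\sum_i x_ix_i'$. The conditional Lindeberg condition holds because $\max_i|x_i|=o_P(\sqrt n)$.

Under these two conditions a martingale array has a normal limit (Hall and Heyde, 1980, Corollary 3.1; nested filtrations are unnecessary when the limiting variance is constant). Applying this to linear combinations gives
$$n^{-1/2}\sum_i(I_i-p)x_i\to N\{0,p(1-p)\Omega\}.$$

Let $\tilde U_i$ and $\tilde I_i$ be the residuals of $\bar U_i$ and $I_i$ after least squares regression on $(1,Y_{i0})$. Then $\tilde U_i=c_n'x_i$, where $c_n$ tends in probability to a constant $c$, and $\sigma^2=c'\Omega c>0$.

ANCOVA is linear in the outcome, so
$$\bar\theta=\frac{\sum_i(I_i-p)\tilde U_i}{\sum_i\tilde I_i^2}.$$
The martingale limit also gives $n^{-1}\sum_i\tilde I_i^2\to p(1-p)$. Thus
$$\sqrt n\,\bar\theta\to N\big[0,\ \sigma^2/\{p(1-p)\}\big].$$

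The residual sum of squares from ANCOVA of the $\bar U_i$ is $\sum_i\tilde U_i^2-\bar\theta^2\sum_i\tilde I_i^2$. Hence $n\hat V_0\to\sigma^2/\{p(1-p)\}$, which proves the normal limit.

Finally, every completed data set has the same design matrix, and the residual sum of squares is convex in the outcome vector. Jensen's inequality gives $\hat V_0\le\bar W\le\hat T$.

### D.2 Part (b)

Write the fitted model as
$$Y_t=c_t+d_t1(Z=a)+\gamma_t'Y_{<t}+\epsilon_t,\qquad \operatorname{var}(\epsilon_t)=\sigma_t^2,\qquad t=0,\dots,\tau,$$
where regression $t$ is fitted to participants with $D\ge t$. Then
$$\delta=Ld,\qquad \Sigma=L\operatorname{diag}(\sigma_t^2)L'$$
for a unit lower triangular matrix $L$ determined by the $\gamma_t$.

The parameter limits are the population least squares values, with $d=0$. The moment conditions give Assumption 2, asymptotic linearity of the estimates, and $\eta_j-\hat\eta=O_P(n^{-1/2})$.

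Put $R_t=1(D\ge t)$ and $\rho_t=ER_t$. Under the completed-data law, $\epsilon_t$ is the population least squares residual when $R_t=1$. When $R_t=0$ it is fresh $N(0,\sigma_t^2)$ noise. The normal equations therefore imply
$$E(R_t\epsilon_t\epsilon_j)=\rho_t\sigma_t^2\,1(j=t).\tag{11}$$
For $j<t$, this holds because $\epsilon_j$ is an affine function of the regressors at visit $t$. For $j>t$, split on $R_j$ and use the normal equations at visit $j$ or the independence of the fresh noise.

The same argument shows that the completed residuals have mean zero and are uncorrelated. The completed outcomes thus have covariance $\Sigma$, and
$$\psi=2\zeta\sum_{j\ge1}L_{\tau j}\epsilon_j .$$

When $d=0$, the two arms are imputed identically, whatever the values of the other parameters. Hence $\Gamma$ has components only in $d$. Its action on a perturbation $\dot\delta=L\dot d$ is
$$\sum_{t<\tau}\alpha_t(k_t-\beta_t)'\dot\delta_{\le t}.$$

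The influence function of $\hat d_t$ is $\iota_t=2\zeta R_t\epsilon_t/\rho_t$. By (11), these functions are uncorrelated and have variances $4\sigma_t^2/\rho_t$. The posterior draws of $\sqrt n(d_t-\hat d_t)$ are independent over $t$ and asymptotically normal with the same variances. Assumption 3 therefore holds despite the misspecification.

Equation (11) also gives $E(\iota_t\psi)=4\sigma_t^2L_{\tau t}1(t\ge1)$. Multiplying this vector by $L$ gives $4s$. Since $E\operatorname{var}(\psi\mid O)=4\sum_{t<\tau}\alpha_tv_t$, equations (1) and (8) yield
$$T-V=8\sum_{t<\tau}\alpha_t\{v_t-(k_t-\beta_t)'s_{\le t}\}=8\sum_{t<\tau}\alpha_t(s_\tau-k_t's_{\le t}).$$
The bracket in the last sum is $s_\tau>0$ for J2R and $v_t>0$ for CR. $\square$
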